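\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbr}{\mathbb R}
\newcommand{\one}{{\bf 1}}
\newcommand{\abel}[1]{\bigl\langle #1\bigr\rangle_s}

\begin{document}

\title[Sample Autocovariances and Conservative Flows]
{A Short Proof of the Limit Theorem for Sample Autocovariances of Heavy Tailed Processes Generated by Conservative Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{infinitely divisible process, sample autocovariance, conservative flow, uniform set, mean ergodic theorem}

\begin{abstract}
We give a short proof of Owada's limit theorem for the sample autocovariances and autocorrelations of heavy tailed infinitely divisible processes generated by conservative flows. After the large jumps are removed, mean ergodic theorems reduce the autocovariances at all lags to a single positive Poisson sum. The limit of that sum is determined by one fractional moment of an occupation time, which we obtain from a renewal identity. One argument covers all values of the tail and memory parameters. It also shows that the hypotheses on the product map, on the entrance densities and on the small jumps in the original theorem can be dropped.
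\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The dependence in a stationary process $(X_n,\,n\geq1)$ is usually first examined through its sample autocovariances and sample autocorrelations,
$$
\widehat\gamma_n(h)=\frac1n\sum_{k=1}^nX_kX_{k+h}\,,\qquad
\widehat\rho_n(h)=\frac{\widehat\gamma_n(h)}{\widehat\gamma_n(0)}\,,\qquad h=0,1,2,\dots.
$$
If the variance is infinite, these statistics have no population counterparts, and both their growth and their limits depend on the model. For linear processes with tail index $0<\alpha<2$, \cite{DR86} showed that $n\widehat\gamma_n(h)$ is of order $n^{2/\alpha}$, up to a slowly varying factor, and that $\widehat\rho_n(h)$ tends to a constant. For stable moving averages the order is the same, but the limit of $\widehat\rho_n(h)$ is typically random (\cite{RSX99}).

\cite{RSX00} found that long memory can change the order of growth itself. Their processes are stable integrals over the path space of a null recurrent Markov chain. \cite{Ow13} extended the result to infinitely divisible processes of the form
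\begin{equation} \label{e:process}
X_n=\int_E f\circ T^n(x)\,dM(x)\,,\qquad n=1,2,\dots,
\end{equation}
where $T$ is a pointwise dual ergodic map preserving an infinite measure. The normalized autocovariances then converge to multiples of one positive $\alpha/2$-stable variable, and the autocorrelations converge to constants.

Owada's proof, like those of \cite{RSX99,RSX00}, separates a quadratic form in the jumps of $M$ into diagonal and off-diagonal parts. For the diagonal part it establishes a Darling-Kac theorem under varying initial distributions, by the method of moments and Hopf's ratio theorem, and then verifies the convergence criteria for infinitely divisible laws. For the off-diagonal part it adapts the inequalities of \cite{SS89} for multiple series. These require fractional moment bounds on the product space, which are proved in three separate cases, two of them under additional hypotheses.

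We keep the separation but treat both parts differently. Discard the jumps above a level $b$, and let $\sigma^2$ be the second moment of what remains of the L\'evy measure. Then $n\widehat\gamma_n(h)$ differs from a multiple of one positive Poisson sum $D_n$ by $\sigma^2\,o(n)$ in $L^1$. The term $o(n)$ comes from mean ergodic theorems for $T$ and \emph{does not depend on the L\'evy measure}, so $b$ may grow with $n$. When $b$ is of the order of the largest relevant jump, $n\sigma^2$ is of the order of the normalizing constant, and the error is negligible. The Laplace transform of $D_n$ is explicit, and its limit depends only on the moment of order $\alpha/2$ of an occupation time. We compute that moment directly, so that no Darling-Kac theorem is proved or quoted.

Several of the devices have earlier sources. Truncation followed by a variance bound is the classical treatment of cross products, as in \cite{DR86}. \cite{Bai20} uses compound Poisson approximation and the isometry of multiple integrals for conservative flows in the finite variance case. Passing to generating functions in time goes back to \cite{DK57}. For infinite measure preserving maps, see \cite{TZ06} for moment identities, and \cite{SY19} and \cite{Se24} for double Laplace transforms. The use of asymptotic invariance to change the initial density follows \cite{Aa81} and \cite{Zw07}.

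Section \ref{sec:notions} fixes the ergodic setting and states the standard results on which we rely. The theorem and examples are in Section \ref{sec:main}. Section \ref{sec:ingredients} contains four lemmas, from which the theorem is deduced in Section \ref{sec:proof}.

We write $\Rightarrow$ for convergence in law and $RV_\kappa$ for regular variation at infinity with index $\kappa$. For a function $g$ on a measure space $(E,\mathcal E,\mu)$ with a map $T$, we put $\mu(g)=\int_Eg\,d\mu$ and $S_n(g)=\sum_{k=1}^ng\circ T^k$, with $S_0(g)=0$. The norm of $L^q(\mu)$ is $\|\cdot\|_q$.

\section{Notions from Ergodic Theory} \label{sec:notions}

Throughout, $(E,\mathcal E,\mu)$ is a $\sigma$-finite measure space with $\mu(E)=\infty$, and $T:E\to E$ is conservative, ergodic and measure preserving. We use two basic properties of such maps (\cite{Aa97}, Proposition 1.2.2 and Theorem 1.5.6). First, $S_n(\one_B)\to\infty$ a.e.\ on $E$ whenever $\mu(B)>0$. Second, every $\sigma$-finite $T$-invariant measure that is absolutely continuous with respect to $\mu$ is a multiple of $\mu$.

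The {\it dual operator} $\widehat T$ on $L^1(\mu)$ is characterized by
\begin{equation} \label{e:dual}
\mu(\widehat T\psi\cdot G)=\mu(\psi\cdot G\circ T)\,,\qquad \psi\in L^1(\mu),\ G\in L^\infty(\mu)\,.
\end{equation}
The map $T$ is {\it pointwise dual ergodic}, with normalizing sequence $a_n\nearrow\infty$, if $a_n^{-1}\sum_{k=1}^n\widehat T^k\psi\to\mu(\psi)$ a.e.\ for all $\psi\in L^1(\mu)$. A set $A$ with $0<\mu(A)<\infty$ is a {\it uniform set} if, for some $u\geq0$ with $\mu(u)=1$,
\begin{equation} \label{e:uniform}
\frac1{a_n}\sum_{k=1}^n\widehat T^ku\to1\quad\text{uniformly, a.e.\ on }A\,.
\end{equation}
The occupation time and the {\it wandering rate} of $A$ are
$$
N_n=S_n(\one_A)\,,\qquad w_n=\mu\Bigl(\bigcup_{k=0}^{n-1}T^{-k}A\Bigr)=\mu(N_n>0)\,.
$$
Since $N_n\to\infty$ a.e.\ and $\mu(E)=\infty$, we have $w_n\to\infty$.

The Abel mean of a sequence of numbers or functions will be denoted by
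$$
\abel{q_n}=(1-s)\sum_{n=0}^\infty s^nq_n\,,\qquad 0<s<1\,.
$$
We set $a_0=w_0=0$ and $\bar a(s)=\abel{a_n}$, so that $\bar a(s)\to\infty$ as $s\uparrow1$.

We need two forms of Karamata's theorem (\cite{BGT87}, Corollary 1.7.3 for the first, Proposition 1.5.8 and Theorem 1.7.1 for the second). If $(q_n)$ is nonnegative and nondecreasing, $\kappa\geq0$, and $L$ is slowly varying, then
\begin{equation} \label{e:K1}
q_n\sim n^\kappa L(n)\quad\Longleftrightarrow\quad
\abel{q_n}\sim\frac{\Gamma(1+\kappa)}{(1-s)^\kappa}\,L\Bigl(\frac1{1-s}\Bigr)\ \text{ as }s\uparrow1\,.
\end{equation}
If $V\geq0$ is locally integrable on $[0,\infty)$ and $V\in RV_{-p}$ with $0<p<1$, then
\begin{equation} \label{e:K2}
t\int_0^\infty e^{-ty}V(y)\,dy\sim\Gamma(1-p)V(1/t)\quad\text{as }t\downarrow0\,.
\end{equation}

\section{Limit Theorem for the Sample Autocovariances} \label{sec:main}

Let $M$ be a homogeneous symmetric infinitely divisible random measure on $E$ without Gaussian part, with control measure $\mu$ and symmetric local L\'evy measure $\rho$. Thus
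$$
Ee^{i\theta M(B)}=\exp\Bigl\{-\mu(B)\int_\bbr(1-\cos\theta v)\,\rho(dv)\Bigr\}\,,\qquad \mu(B)<\infty\,.
$$
We assume that
\begin{equation} \label{e:tail}
U(x):=\rho(x,\infty)\in RV_{-\alpha}\quad\text{for some }0<\alpha<2\,,
\end{equation}
and we write $p=\alpha/2$ from now on. The kernel in \eqref{e:process} satisfies
\begin{equation} \label{e:kernel}
f=0\ \text{ outside }A\,,\qquad 0<\mu(f^2)<\infty\,,
\end{equation}
and $f_k$ stands for $f\circ T^k$.

Suppose that $(a_n)\in RV_\beta$ with $0\leq\beta\leq1$. Put $U^\leftarrow(y)=\inf\{x>0:U(x)\leq y\}$, and let $C_p=(\Gamma(1-p)\cos(\pi p/2))^{-1}$ be the stable tail constant. The normalizing sequence is
\begin{equation} \label{e:cn}
c_n=2^{1/p}\,C_{\alpha,\beta}\,C_p^{-1/p}\,a_n\bigl(U^\leftarrow(1/w_n)\bigr)^2\,,
\end{equation}
where
\begin{equation} \label{e:constant}
C_{\alpha,\beta}=\Gamma(1+\beta)\left(\frac{\Gamma(1+p)\,\Gamma(2-\beta)}{\Gamma(2-\beta+p\beta)}\right)^{1/p}.
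\end{equation}
For $\beta<1$ this is the constant $\Gamma(1+\beta)\bigl(EM_\beta(1-V_\beta)^p\bigr)^{1/p}$ of \cite{Ow13}, in which $M_\beta$ is the Mittag-Leffler process and $V_\beta$ is an independent variable with density $(1-\beta)x^{-\beta}$ on $(0,1]$. Indeed,
$$
EM_\beta(t)^p=\frac{\Gamma(1+p)\,t^{p\beta}}{\Gamma(1+p\beta)}\,,\qquad
E(1-V_\beta)^{p\beta}=\frac{\Gamma(2-\beta)\,\Gamma(1+p\beta)}{\Gamma(2-\beta+p\beta)}\,.
$$

We shall work with the Poisson representation of the process. Let $(v_i,x_i)$ be the points of a Poisson process on $(\bbr\setminus\{0\})\times E$ with intensity $\nu=\rho\times\mu$. As $\rho$ is symmetric, we may take the signs of the $v_i$ to be i.i.d., symmetric, and independent of all the pairs $(|v_i|,x_i)$. For nonnegative measurable $F$ and $F_2$, the points $\xi_i=(v_i,x_i)$ satisfy
\begin{equation} \label{e:poisson}
\begin{gathered}
E\sum_iF(\xi_i)=\nu(F)\,,\qquad E\sum_{i\neq j}F_2(\xi_i,\xi_j)=(\nu\times\nu)(F_2)\,,\\
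Ee^{-\sum_iF(\xi_i)}=\exp\bigl\{-\nu(1-e^{-F})\bigr\}\,;
\end{gathered}
\end{equation}
see Chapters 2--4 of \cite{LP18}. We realize the process as
\begin{equation} \label{e:rep}
X_k=\lim_{\varepsilon\downarrow0}\sum_{|v_i|>\varepsilon}v_if_k(x_i)\quad\text{in probability.}
\end{equation}
Each sum has finitely many nonzero terms, and the limit exists because the points with $\varepsilon'<|v_i|\leq\varepsilon$ contribute a second moment of at most $\mu(f^2)\int_{|v|\leq\varepsilon}v^2\rho(dv)$. The joint characteristic functions of \eqref{e:rep} are those of \eqref{e:process}. Finally, let
\begin{equation} \label{e:Dn}
D_n=\frac1{\mu(A)}\sum_iv_i^2N_n(x_i)\,,\qquad
\Delta_n(h)=\sum_{k=1}^nX_kX_{k+h}-\mu(ff_h)D_n\,.
\end{equation}
The sum $D_n$ is a.s.\ finite: finitely many of its nonzero terms have $|v_i|>1$, and the sum of the others has finite mean.

\begin{theorem} \label{t:main}
Let $T$ be a pointwise dual ergodic map on $(E,\mathcal E,\mu)$ with normalizing sequence $(a_n)\in RV_\beta$, $0\leq\beta\leq1$, and let $A$ be a uniform set. Assume \eqref{e:tail} and \eqref{e:kernel}. Then, for every $H\geq0$, the process \eqref{e:process} satisfies
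\begin{equation} \label{e:main}
\Bigl(\frac n{c_n}\widehat\gamma_n(h),\ h=0,\dots,H\Bigr)\Rightarrow\bigl(\mu(ff_h)W,\ h=0,\dots,H\bigr)\quad\text{in }\bbr^{H+1}
\end{equation}
as $n\to\infty$, where $W$ is the positive strictly $p$-stable variable with
$$
Ee^{i\theta W}=\exp\Bigl\{\int_0^\infty(e^{i\theta x}-1)\,pC_p\,x^{-1-p}\,dx\Bigr\}\,.
$$
Moreover, for every $h\geq0$,
\begin{equation} \label{e:acf}
\widehat\rho_n(h)\to\frac{\mu(ff_h)}{\mu(f^2)}\quad\text{in probability.}
\end{equation}
\end{theorem}

\begin{remark}
Theorem 3.1 of \cite{Ow13} has the same conclusions. It takes $\beta<1$ and makes the following further assumptions, none of which is used here.
\begin{enumerate}
\item For some $p_0<2$, $x^{p_0}U(x)\to0$ as $x\downarrow0$.
\item With $\varphi$ the first entrance time to $A$, the functions $w_n^{-1}\sum_{k=1}^n\widehat T^k\one_{A^c\cap\{\varphi=k\}}$ are uniformly bounded on $A$.
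\item If $\alpha\leq1$ and $\beta\geq1/(2-\alpha)$, then either $T\times T$ is pointwise dual ergodic with index $2\beta-1$ and satisfies the analogue of (2), or $A$ is uniformly returning for $\one_A$ and $f$ is bounded.
\end{enumerate}
\end{remark}

We illustrate the weaker hypotheses on the examples of \cite{Ow13}.

\begin{example}
Take an irreducible null recurrent Markov chain on $\mathbb Z$, with path laws $P_i$ and invariant measure $(\pi_i)$, $\pi_0=1$. Let $T$ be the shift on path space, $\mu=\sum_i\pi_iP_i$, and $A=\{x:x_0=0\}$. On $A$ we have $\widehat T^k\one_A=P_0(x_k=0)$, so \eqref{e:uniform} holds with $u=\one_A$ and $a_n=\sum_{k=1}^nP_0(x_k=0)$. Theorem \ref{t:main} applies whenever this sequence is regularly varying. There is no need to study two independent copies of the chain.
\end{example}

\begin{example}
Examples 3.3 and 3.4 of \cite{Ow13} concern interval maps with indifferent fixed points and $S$-unimodal maps with a flat critical point, studied by \cite{Zw00,Zw04}. Both classes have uniform sets and regularly varying normalizing sequences. In the range $\alpha\leq1$, $\beta\geq1/(2-\alpha)$, Owada treats the first class only under extra assumptions and does not treat the second. Theorem \ref{t:main} covers both for all $0<\alpha<2$.
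\end{example}

\section{Main Ingredients} \label{sec:ingredients}

The assumptions of Theorem \ref{t:main} are in force from here on. Our first lemma is a standard consequence of ergodicity. Let $L^1_0=\{g\in L^1(\mu):\mu(g)=0\}$.

\begin{lemma} \label{l:ergodic}
(a) The spaces $\{\psi-\widehat T\psi:\psi\in L^1(\mu)\}$ and $\{\psi-\psi\circ T:\psi\in L^1(\mu)\}$ are both dense in $L_0^1$.

\noindent(b) $\|S_n(g)\|_1=o(n)$ for $g\in L^1_0$, and $\|S_n(g)\|_2=o(n)$ for $g\in L^2(\mu)$.
\end{lemma}

\begin{proof}
(a) By the Hahn-Banach theorem, it is enough to show that a function $G\in L^\infty(\mu)$ annihilating either space is constant. For the first space, \eqref{e:dual} gives $G=G\circ T$, and ergodicity applies. For the second, add a constant so that $G\geq1$. Taking for $\psi$ the indicators of sets of finite measure shows that $G\,d\mu$ is $T$-invariant. It is therefore a multiple of $\mu$.

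(b) The first claim follows from (a), because $\|S_n(\psi-\psi\circ T)\|_1\leq2\|\psi\|_1$ and $\|S_n(g)\|_1\leq n\|g\|_1$ for all $g$. By von Neumann's theorem, $S_n(g)/n$ converges in $L^2(\mu)$ to an invariant function. That function is constant, and hence zero since $\mu(E)=\infty$.
\end{proof}

The next lemma describes the occupation time at an independent geometric time. Its case $z=0$ is Aaronson's asymptotic renewal equation (\cite{Aa97}, Section 3.8). We use the convention $0^0=1$.

\begin{lemma} \label{l:renewal}
As $s\uparrow1$, uniformly in $0\leq z<1$,
\begin{equation} \label{e:renewal}
\abel{\mu(1-z^{N_n})}\sim\frac1{1-s}\cdot\frac{(1-z)\mu(A)}{1+(1-z)\mu(A)\bar a(s)}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=\abel{z^{N_n}}$, a function on $E$ with values in $(0,1]$, and let $m=\mu(\one_AG)/\mu(A)$. As $k$ runs over the visits to $A$ among the times $1,\dots,n$, the number $N_{n-k}\circ T^k$ of later visits runs over $0,\dots,N_n-1$. Hence $1-z^{N_n}=(1-z)\sum_{k=1}^n(\one_Az^{N_{n-k}})\circ T^k$, and taking Abel means gives
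\begin{equation} \label{e:identity}
1-G=(1-z)\sum_{k=1}^\infty s^k\,(\one_AG)\circ T^k\,.
\end{equation}
Integrating with respect to $\mu$, we find that the left side of \eqref{e:renewal} equals
\begin{equation} \label{e:first}
\mu(1-G)=\frac s{1-s}\,(1-z)\mu(A)\,m\,.
\end{equation}

To find $m$, we integrate \eqref{e:identity} with respect to $u\,d\mu$. By \eqref{e:uniform},
$$
\sum_{k=1}^\infty s^k\widehat T^ku=\Bigl\langle\sum_{k=1}^n\widehat T^ku\Bigr\rangle_s\sim\bar a(s)\quad\text{uniformly, a.e.\ on }A\,.
$$
(Any fixed number of initial terms is negligible, since the partial sums increase with $n$ and so are each bounded on $A$.) Thus \eqref{e:dual} yields, uniformly in $z$,
\begin{equation} \label{e:second}
1-\mu(uG)=(1+o(1))\,(1-z)\mu(A)\bar a(s)\,m\,.
\end{equation}

We claim that $\mu(uG)=m+o(1)$, uniformly in $z$. Since $|N_n\circ T-N_n|\leq1$ and $z^j-z^{j+1}\leq1/(j+1)$ for $j\geq0$, we have
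$$
|G-G\circ T|\leq R_s:=\abel{1/\max(N_n,1)}\,.
$$
The function $R_s$ does not depend on $z$, is at most $1$, and tends to $0$ a.e.\ because $N_n\to\infty$. So for each $\psi\in L^1(\mu)$,
$$
\sup_z\bigl|\mu\bigl((\psi-\widehat T\psi)G\bigr)\bigr|\leq\mu(|\psi|R_s)\to0\,.
$$
By Lemma \ref{l:ergodic}(a), $u-\one_A/\mu(A)$ is an $L^1$ limit of functions $\psi-\widehat T\psi$. As $0\leq G\leq1$, the claim follows.

Now \eqref{e:second} gives $m\sim\bigl(1+(1-z)\mu(A)\bar a(s)\bigr)^{-1}$, uniformly in $z$. Substituting in \eqref{e:first} proves the lemma.
\end{proof}

\begin{lemma} \label{l:moment}
As $n\to\infty$,
\begin{equation} \label{e:moment}
w_n\sim\frac{n}{\Gamma(1+\beta)\Gamma(2-\beta)\,a_n}\,,\qquad
\mu(N_n^p)\sim\bigl(C_{\alpha,\beta}\,\mu(A)\,a_n\bigr)^pw_n\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $a_n=n^\beta L(n)$. By \eqref{e:K1}, $\bar a(s)\sim\Gamma(1+\beta)(1-s)^{-\beta}L(1/(1-s))$. At $z=0$, Lemma \ref{l:renewal} reads $\abel{w_n}\sim1/((1-s)\bar a(s))$, and \eqref{e:K1} with $\kappa=1-\beta$ gives the first relation.

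For the second we use
\begin{equation} \label{e:power}
x^p=\frac p{\Gamma(1-p)}\int_0^\infty(1-e^{-xy})\,\frac{dy}{y^{1+p}}\,,\qquad x\geq0\,.
\end{equation}
Let $\zeta=\mu(A)\bar a(s)$, and apply \eqref{e:power} to $x=N_n/\zeta$. Since \eqref{e:renewal} is uniform in $z$, we may put $z=e^{-y/\zeta}$ in it and integrate in $y$. This gives
$$
\abel{\mu(N_n^p)}\sim\frac{\zeta^p}{(1-s)\bar a(s)}\cdot\frac p{\Gamma(1-p)}
\int_0^\infty\frac{\zeta(1-e^{-y/\zeta})}{1+\zeta(1-e^{-y/\zeta})}\,\frac{dy}{y^{1+p}}\,.
$$
As $\zeta\uparrow\infty$, we have $\zeta(1-e^{-y/\zeta})\uparrow y$, so the integral increases to $\int_0^\infty y^{-p}(1+y)^{-1}dy=\Gamma(p)\Gamma(1-p)$. Therefore
$$
\abel{\mu(N_n^p)}\sim\Gamma(1+p)\,\mu(A)^p\,\frac{\bar a(s)^{p-1}}{1-s}\,.
$$
The sequence $\mu(N_n^p)$ is nondecreasing, and \eqref{e:K1} with $\kappa=1-\beta+p\beta$ shows that
$$
\mu(N_n^p)\sim\frac{\Gamma(1+p)\,\Gamma(1+\beta)^{p-1}}{\Gamma(2-\beta+p\beta)}\,\mu(A)^p\,n\,a_n^{p-1}\,.
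$$
Together with the first relation and \eqref{e:constant}, this is the second relation.
\end{proof}

The last lemma controls the off-diagonal terms and the dependence on the lag at the same time. Its proof uses neither regular variation nor \eqref{e:uniform}.

\begin{lemma} \label{l:reduction}
Fix $h\geq0$. There is a sequence $\delta_n\to0$, not depending on $\rho$, such that for all $n\geq1$ and all $b,\eta>0$,
\begin{equation} \label{e:reduction}
P\bigl(|\Delta_n(h)|>\eta\bigr)\leq w_{n+h}\,\rho(|v|>b)+\frac{n\delta_n}\eta\int_{|v|\leq b}v^2\rho(dv)\,.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\rho$ is finite. Only the points with $N_{n+h}(x_i)>0$ contribute to $\Delta_n(h)$, and there are finitely many of them. The probability that one of them has $|v_i|>b$ is at most $w_{n+h}\rho(|v|>b)$. Outside that event, $\Delta_n(h)$ equals
\begin{equation} \label{e:split}
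\sum_iv_i^2\,S_n(g)(x_i)+\sum_{i\neq j}v_iv_j\,K(x_i,x_j)\,,
\end{equation}
where the sums run over the points with $|v_i|,|v_j|\leq b$, and
$$
g=ff_h-\frac{\mu(ff_h)}{\mu(A)}\one_A\in L^1_0\,,\qquad K(x,y)=\sum_{k=1}^nf_k(x)f_{k+h}(y)\,.
$$
Put $\sigma^2=\int_{|v|\leq b}v^2\rho(dv)$. By \eqref{e:poisson}, the first sum in \eqref{e:split} has $L^1$ norm at most $\sigma^2\|S_n(g)\|_1$.

In the second sum, combine the terms $(i,j)$ and $(j,i)$. Given all the $(|v_i|,x_i)$, the terms for distinct pairs $\{i,j\}$ are orthogonal because of the random signs. Hence the second moment of this sum is at most
\begin{align*}
2E\sum_{i\neq j}v_i^2v_j^2K(x_i,x_j)^2
&=2\sigma^4\sum_{k,l=1}^n\mu(f_kf_l)\,\mu(f_{k+h}f_{l+h})\\
&\leq2\sigma^4\mu(f^2)\sum_{k,l=1}^n\mu(|f_kf_l|)
=2\sigma^4\,\|f\|_2^2\,\|S_n(|f|)\|_2^2\,.
\end{align*}
So \eqref{e:split} has $L^1$ norm at most $\sigma^2n\delta_n$, where
$$
\delta_n=\frac1n\Bigl(\|S_n(g)\|_1+\sqrt2\,\|f\|_2\,\|S_n(|f|)\|_2\Bigr)\,.
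$$
Lemma \ref{l:ergodic}(b) shows that $\delta_n\to0$, and Markov's inequality gives \eqref{e:reduction}.

For general $\rho$, let $\Delta_n^\varepsilon(h)$ be formed from the points with $|v_i|>\varepsilon$. It obeys the bound \eqref{e:reduction} by the case just treated, and it converges to $\Delta_n(h)$ in probability as $\varepsilon\downarrow0$, by \eqref{e:rep} and \eqref{e:Dn}. Since $P(|\Delta_n(h)|>\eta)\leq\liminf_{\varepsilon\downarrow0}P(|\Delta_n^\varepsilon(h)|>\eta)$, the bound persists.
\end{proof}

\section{Proof of Theorem \ref{t:main}} \label{sec:proof}

By \eqref{e:Dn}, $n\widehat\gamma_n(h)=\mu(ff_h)D_n+\Delta_n(h)$. Proposition \ref{p:diagonal} below identifies the limit of $D_n/c_n$, and Proposition \ref{p:remainder} shows that $\Delta_n(h)/c_n$ vanishes. The L\'evy measure enters both through the increasing concave function
$$
\Psi(t)=\int_\bbr(1-e^{-tv^2})\,\rho(dv)=2t\int_0^\infty e^{-ty}U(\sqrt y)\,dy\,,\qquad t>0\,,
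$$
with $\Psi(0)=0$. We begin with its behavior near zero.

\begin{proposition} \label{p:psi}
Let $t_n=a_n/c_n$. Then $t_n\to0$ and
\begin{equation} \label{e:scale}
w_n\Psi(t_n)\to\ell:=\Gamma(1-p)\,C_p\,C_{\alpha,\beta}^{-p}\,.
\end{equation}
Furthermore,
\begin{equation} \label{e:weighted}
\omega(t):=\sup_{y\geq0}\frac1{1+y}\left|\frac{\Psi(ty)}{\Psi(t)}-y^p\right|\to0\quad\text{as }t\downarrow0\,.
\end{equation}
\end{proposition}

\begin{proof}
The function $U(\sqrt y)$ is in $RV_{-p}$, and it is locally integrable because $\rho$ is a L\'evy measure. By \eqref{e:K2}, $\Psi(t)\sim2\Gamma(1-p)U(t^{-1/2})$ as $t\downarrow0$. Since $w_n\to\infty$, \eqref{e:cn} gives $t_n\to0$. Regular variation implies $U(U^\leftarrow(1/w_n))\sim1/w_n$, so \eqref{e:cn} also gives $2w_nU(t_n^{-1/2})\to C_pC_{\alpha,\beta}^{-p}$. This proves \eqref{e:scale}.

As $t\downarrow0$, the increasing functions $y\mapsto\Psi(ty)/\Psi(t)$ converge pointwise to the continuous function $y^p$, hence uniformly on each interval $[0,R]$. For $y\geq R$ we have $y^{p-1}\leq R^{p-1}$ and, by concavity,
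$$
\frac{\Psi(ty)}{y\Psi(t)}\leq\frac{\Psi(tR)}{R\Psi(t)}\to R^{p-1}\,.
$$
Thus $\limsup_{t\downarrow0}\omega(t)\leq R^{p-1}$ for every $R>0$, and $p<1$.
\end{proof}

\begin{proposition} \label{p:diagonal}
$D_n/c_n\Rightarrow W$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Let $Z_n=N_n/(\mu(A)a_n)$ and $\lambda>0$. By \eqref{e:poisson},
$$
-\log Ee^{-\lambda D_n/c_n}=\mu\bigl(\Psi(t_n\lambda Z_n)\bigr)\,.
$$
We have $\mu(Z_n>0)=w_n$, and $\mu(Z_n)=n/a_n=O(w_n)$ by Lemma \ref{l:moment}. Integrating the bound \eqref{e:weighted} over $\{Z_n>0\}$ and using \eqref{e:scale}, we obtain
$$
\Bigl|\mu\bigl(\Psi(t_n\lambda Z_n)\bigr)-\lambda^p\,\Psi(t_n)\,\mu(Z_n^p)\Bigr|
\leq\omega(t_n)\,\Psi(t_n)\Bigl(w_n+\frac{\lambda n}{a_n}\Bigr)\to0\,.
$$
By Lemma \ref{l:moment} and \eqref{e:scale}, $\Psi(t_n)\mu(Z_n^p)\to\ell\,C_{\alpha,\beta}^p=\Gamma(1-p)C_p$. Hence
$$
Ee^{-\lambda D_n/c_n}\to\exp\{-\Gamma(1-p)C_p\lambda^p\}\,,
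$$
which equals $Ee^{-\lambda W}$ by \eqref{e:power}.
\end{proof}

\begin{proposition} \label{p:remainder}
For every $h\geq0$, $\Delta_n(h)/c_n\to0$ in probability.
\end{proposition}

\begin{proof}
Since $\min(1,y)\leq2(1-e^{-y})$ for $y\geq0$, both $\rho(|v|>b)$ and $b^{-2}\int_{|v|\leq b}v^2\rho(dv)$ are at most $2\Psi(b^{-2})$. Fix $\varepsilon,\eta>0$ and apply Lemma \ref{l:reduction} with $b^{-2}=\varepsilon t_n$. As $t_nc_n=a_n$, we get
$$
P\bigl(|\Delta_n(h)|>\eta c_n\bigr)\leq2\Psi(\varepsilon t_n)\Bigl(w_{n+h}+\frac{\delta_n}{\varepsilon\eta}\cdot\frac n{a_n}\Bigr)\,.
$$
The expression in parentheses is asymptotic to $w_n$, because $w_n\leq w_{n+h}\leq w_n+h\mu(A)$, $n/a_n=O(w_n)$ and $\delta_n\to0$. By Proposition \ref{p:psi}, the right side tends to $2\ell\varepsilon^p$. Now let $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $h=0,\dots,H$,
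$$
\frac n{c_n}\widehat\gamma_n(h)=\mu(ff_h)\,\frac{D_n}{c_n}+\frac{\Delta_n(h)}{c_n}\,,
$$
so \eqref{e:main} follows from Propositions \ref{p:diagonal} and \ref{p:remainder} and Slutsky's lemma. Since $\mu(f^2)W>0$ a.s., the continuous mapping theorem shows that $\widehat\rho_n(h)$ converges in law to the constant $\mu(ff_h)/\mu(f^2)$. This is \eqref{e:acf}.
\end{proof}

\end{document}
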